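# Almost orthonormal unitaries and the paving size of the Jones projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N\subset M$ be an extremal inclusion of II$_1$ factors of finite index $d$. We prove that for every integer $n\le d$ there is a partition of $1$ by projections $p_1,\dots,p_n\in M$ with $\|nE_N(p_i)-1\|\le\delta_d$, where $\delta_d$ depends only on $d$ and tends to $0$ as $d\to\infty$. Thus $M$ contains $\lfloor d\rfloor$ unitaries whose Gram matrix over $N$ is within $\delta_d$ of the identity in operator norm. This answers Popa's question on orthonormal bases of unitaries asymptotically. As an application we determine the paving size of the Jones projection asymptotically, and exactly in a range of $\varepsilon$ where it equals the index.

## Introduction

In [P22], Popa associates with a finite index subfactor several invariants called paving sizes. He bounds them by a multiple of $[M:N]\varepsilon^{-4}$ and asks for their exact values. One of them, $\mathrm d(N\subset M;\varepsilon)$, is the paving size of a Jones projection $e_0\in M$.

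Put $d=[M:N]$. An average of fewer than $d$ conjugates of $e_0$ by unitaries of $N$ has a kernel. An average of exactly $d$ such conjugates is scalar if and only if the unitaries form an orthonormal basis of $N$ over $\{e_0\}'\cap N$, in the sense of [PP83]. The extreme case of the paving problem is therefore an earlier question of Popa ([P18], §3.5): does an irreducible subfactor of integer index have an orthonormal basis of unitaries, and how many unitaries can an orthonormal basis contain in general?

Unitary bases exist for regular subfactors ([BG21], [CKP22]). For an arbitrary extremal subfactor of index at least $4$, Cáceres obtained two orthonormal unitaries ([C26], Remark 6.4). Bakshi and Bhat proved that every extremal subfactor has a two-sided basis, and left open whether it can be orthonormal at integer index ([BB26]).

We show that the largest conceivable number of unitaries is always available, up to an error in operator norm that vanishes for large index. Throughout, $\lambda=1/d$ and $E=E_N$.

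**Theorem.** *There is an absolute constant $C_0$ with the following property. Let $N\subset M$ be an extremal inclusion of II$_1$ factors with index $16\le d<\infty$, and put*
$$\delta_d=C_0\Big(\frac{\log\log d}{\log d}\Big)^{1/2}.$$
*For every integer $1\le n\le d$ there is a partition of $1$ by projections $p_1,\dots,p_n\in M$ of trace $1/n$ such that*
$$\|nE(p_i)-1\|\le\delta_d,\qquad 1\le i\le n.$$

Irreducible subfactors are extremal. We make no assumption on the standard invariant, on separability, or on the integrality of $d$. The Pimsner–Popa inequality gives $\|E(p)\|\ge1/d$ for every non-zero projection $p$, so the range $n\le d$ is asymptotically optimal.

Let $v$ be the unitary of period $n$ with spectral projections $p_i$. Then $1,v,\dots,v^{n-1}$ are orthonormal over $N$, on both sides, up to $\delta_d$. At large integer index they form a basis of $M$ as an $N$-module (Corollary 2.1), and
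$$\mathrm d(N\subset M;\varepsilon)=[M:N]\qquad\text{whenever}\qquad \frac{\delta_d}{d-1}\le\varepsilon<\frac1{d-1}$$
(Corollary 2.2). We do not settle the exact question: for a fixed subfactor the method leaves the error $\delta_d$.

For the proof we compare a unitary $u\in M$ with an element $\eta$ that satisfies the required orthogonality relations exactly but need not be unitary. The two sets have many almost common tangent directions, which we obtain by applying a Fejér kernel to a partial isometry on $L^2M$. Moving $u$ and $\eta$ together in these directions contracts $u-\eta$ at second order, on average. The average is taken with the trace of $C^*(M,e_N,JMJ)$, which comes from the relative Dixmier property. This gives the estimate outside a projection of arbitrarily small trace. A second, localized minimization removes that projection.

Several ingredients are borrowed. The trace is Popa's ([P96]), and the control of supports is Lemma 1.4 of [P22]. Averaging second variations to exclude local minima goes back at least to [LS73], and was applied to Hadamard matrices in [BN17]. The moment inequality in Lemma 1.4 below is modelled on the norm estimate for free stochastic integrals in [BS98]. The iteration over levels in Lemma 1.5 is of De Giorgi type.

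## 1. Proof of the Theorem

We use the basic construction, the Pimsner–Popa inequality $E(x)\ge\lambda x$ for $x\ge0$, and the stability of index and extremality under reduction, ultraproducts and downward basic construction ([J82], [PP83]). We also use the relative Dixmier property ([P97], [P22]). It says that if $N\subset Q$ are II$_1$ factors of finite index, then any finite subset of $Q$ can be brought arbitrarily close in norm to its image under $E_{N'\cap Q}$ by one average of conjugations by unitaries of $N$.

On $L^2M$, let $L(x)$ and $R(x)$ denote left and right multiplication, $J$ the canonical involution, and $e$ the projection onto $L^2N$. Put
$$M_1=\operatorname{span}L(M)eL(M),\qquad \mathcal U=C^*(L(M),R(M),e).$$

Let $H_m=M\otimes_N\cdots\otimes_NM$, with $m$ factors, equipped with the $N$-valued inner product
$$\langle a_1\otimes\cdots\otimes a_m\,|\,b_1\otimes\cdots\otimes b_m\rangle=E\big(a_m^*\cdots E(a_2^*E(a_1^*b_1)b_2)\cdots b_m\big).$$
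As an $N$-bimodule, $H_m$ is the algebra $M_{m-1}$ of the Jones tower, where $M_0=M$. Let $\Pi$ be the orthogonal projection, for the scalar product $\tau\langle\cdot|\cdot\rangle$, onto its finite dimensional space of $N$-central vectors.

The following lemma is essentially contained in [P96]. We include the proof because we need formula (1).

**Lemma 1.1.** *There is a tracial state $\operatorname{tr}$ on $\mathcal U$ such that $\operatorname{tr}(JA^*J)=\operatorname{tr}(A)$, $\operatorname{tr}(L(x)R(y))=\tau(x)\tau(y)$, and*
$$\operatorname{tr}\big(eL(x_m)R(y_m)\,e\cdots e\,L(x_1)R(y_1)\big)=\lambda\,\tau\big\langle x_1^*\otimes\cdots\otimes x_m^*\,\big|\,\Pi(y_1\otimes\cdots\otimes y_m)\big\rangle.\tag1$$

*Proof.* For $\alpha,\beta\in H_m$, let $w(\alpha,\beta)$ be the operator $n\mapsto\langle\alpha|n\beta\rangle$ on $L^2N$, extended by $0$. The word in (1), multiplied by $e$ on the right, has this form. Since $1\in\operatorname{span}L(M)eL(M)$, the operators $L(a)w(\alpha,\beta)L(b)$ span a dense subspace of $\mathcal U$.

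For a unitary $u\in N$ we have $R(u^*)w(\alpha,\beta)R(u)=w(\alpha,u\beta u^*)$. By the relative Dixmier property, some net of averages of these conjugations converges pointwise in norm to a conditional expectation $\mathcal E:\mathcal U\to M_1$ with
$$\mathcal E(w(\alpha,\beta))=L(\langle\alpha|\Pi\beta\rangle)e.$$
Put $\operatorname{tr}=\tau_{M_1}\circ\mathcal E$. Its centralizer contains $M_1$ and $R(N)$, and (1) holds.

By the relative Dixmier property again, a state whose centralizer contains $L(N)$ and $R(N)$ is determined by its restriction to $N'\cap M_1$. Both $\operatorname{tr}$ and $A\mapsto\operatorname{tr}(JA^*J)$ are such states. They agree on $N'\cap M_1$ by extremality (see [BB26], Proposition 2.3), so they are equal. The centralizer of $\operatorname{tr}$ therefore contains $M_1$ and $JM_1J$, and $\operatorname{tr}$ is a trace. The product formula follows from uniqueness of the trace on $M$. $\square$

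A *word* is a product of letters $e$, $L(x)$ and $R(y)$. We need two facts about words.

**(W1)** If a word $A$ contains letters $L(x)$ and $R(y)$, then $|\operatorname{tr}(A)|\le K\|x\|_1\|y\|_1$. Here $K$ depends only on the inclusion, the length of $A$ and a bound for its other letters. This follows from Lemma 1.1 by expanding $\Pi$ in an orthonormal basis of its range.

**(W2)** If $A$ is a word of length $k$ and $s\in M$ is a projection, then $AL(s)=L(q)AL(s)$ for some projection $q\in M$ with $\tau(q)\le d^k\tau(s)$. Only the letter $e$ increases the trace of the left support. For this letter, the support $s'$ of $E(s)$ satisfies $eL(s)=L(s')eL(s)$, and $\tau(s')\le d\,\tau(s)$ by Lemma 1.4 of [P22].

Fix an integer $r$ with $d/2\le r\le d$, and let $T$ be the largest integer with $T^T\le r^{1/3}$. Until the last step of the proof we assume that $d$ exceeds an absolute constant, so that
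$$T\ge1200,\qquad 12\,T^Tr^{-1/2}\le 1/T.$$
The letter $K$ will denote constants that depend only on the inclusion under consideration and on $r$.

Let $\mathcal A=N^r$, with trace $\tau(h)=\frac1r\sum_i\tau(h_i)$. A partition $f=(f_1,\dots,f_r)$ of $1$ by projections in $M$ of trace $1/r$ makes $M$ a left inner product module over $\mathcal A$:
$$h\cdot x=\sum_ih_ixf_i,\qquad (x|x')=\big(rE(xf_ix'^*)\big)_{i}.$$
Note that $\tau((x|x'))=\tau(xx'^*)$.

A *configuration* is a triple $\mathbf x=(f,u,\eta)$, where $u\in M$ is unitary and $\eta\in M$ satisfies $(\eta|\eta)=1$. We put
$$\zeta=u-\eta,\qquad G=(\zeta|\zeta),\qquad p_i=uf_iu^*,\qquad \beta_i=\sqrt r\,\eta f_iu^*.$$
Then $\beta_i=\beta_ip_i$ and $E(\beta_i\beta_j^*)=\delta_{ij}$. The Pimsner–Popa inequality gives $\|\eta f_i\|\le\sqrt2$. Since $(u|u)_i=rE(p_i)$, we have $\|G\|\le4r$ and
$$\|rE(p_i)-1\|\le2\|G\|^{1/2}+\|G\|.\tag2$$
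Our aim is thus to make $\|G\|$ small.

The choice of $\eta$ amounts to the choice of partial isometries $\sqrt r\,L(f_i\eta^*)e\in M_1$ with initial projection $e$ and final projection under $L(f_i)$. Since $\lambda\le1/r$ and $M_1$ is a factor, configurations exist. For the same reason, every configuration in an ultraproduct lifts to a sequence of configurations.

For configurations with the same $f$, put
$$\|\mathbf x-\mathbf x'\|^2=\|u-u'\|_2^2+\|\eta-\eta'\|_2^2.$$
This metric is complete. Both $G$ and the $\beta_i$ are $K$-Lipschitz functions of $\mathbf x$ for $\|\cdot\|_2$.

Call $\mathbf x$ *symmetric* if for every permutation $\pi$ of $\{1,\dots,r\}$ there is a unitary $v\in N$ such that $v\beta_iv^*=\beta_{\pi(i)}$ and $vG_iv^*=G_{\pi(i)}$ for all $i$. Call $\mathbf x$ *nearly symmetric* if
$$\big\|\Pi(\beta_{j_1}\otimes\cdots\otimes\beta_{j_m})-\Pi(\beta_{\pi(j_1)}\otimes\cdots\otimes\beta_{\pi(j_m)})\big\|_2\le r^{-T}$$
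for all $\pi$, all $m\le T$ and all indices. Every configuration within distance $1/K$ of a symmetric one is nearly symmetric.

When studying one configuration we may assume $u=1$ and $f=p$. To arrange this, multiply all elements on the right by $u^*$ and replace $f$ by $ufu^*$. With this normalization, define
$$\hat h=\sum_iL(h_i)R(p_i)\quad(h\in\mathcal A),\qquad W_i=R(\beta_i)eL(\beta_i),\qquad W=\sum_iW_i.$$
Then $\hat hx=h\cdot x$ and $\operatorname{tr}(\hat h)=\tau(h)$. Also $Wx=(\eta|x^*)\cdot\eta$ and $JWJ=W^*$. The operator $P=WW^*$ is the projection $x\mapsto(x|\eta)\cdot\eta$.

Write $W^{[m]}=W^m$ for $m\ge0$ and $W^{[m]}=W^{*|m|}$ for $m<0$, and put
$$D=\tfrac12(P-W),\qquad C=\sum_{|m|<T}\Big(1-\frac{|m|}T\Big)W^{[m]}.$$

**Lemma 1.2.** *We have $0\le C\le T$, $JCJ=C$ and $DCD^*\le1/T$. If $\mathbf x$ is nearly symmetric, then for $h=h^*\in\mathcal A$, $y\in\mathcal A_+$ and $B=y\cdot\zeta$,*
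$$|\operatorname{tr}(C\hat h)-\tau(h)|\le\frac{\|h\|_1}T,\tag3$$
$$|\operatorname{tr}(C\,L(\operatorname{Re}B))-\tau(\operatorname{Re}B)|\le\frac{\tau(y)}T+T\|B-B^*\|_1.\tag4$$

*Proof.* The operator $C$ is a compression of the Fejér kernel of a unitary dilation of $W$, so $0\le C\le T$. The identity $JWJ=W^*$ gives $JCJ=C$. From $PW=W$ and $WW^*=P$ we get
$$(P-W)W^{[m]}(P-W)^*=P\big(2W^{[m]}-W^{[m+1]}-W^{[m-1]}\big)P.$$
Summing over $m$ gives $4DCD^*=T^{-1}P(2-W^T-W^{*T})P\le4/T$.

Now let $1\le m<T$. For $I=(i_1,\dots,i_m)$, put
$$\Omega_I=\beta_{i_1}^*\otimes\cdots\otimes\beta_{i_m}^*,\qquad c_I=\Pi(\beta_{i_m}\otimes\beta_{i_1}\otimes\cdots\otimes\beta_{i_{m-1}}).$$
By (1) and traciality,
$$\operatorname{tr}(W_{i_m}\cdots W_{i_1}L(x))=\lambda\,\tau\langle x^*\Omega_I|c_I\rangle.\tag5$$

We claim that for every position $s$, every index $i$, and all $k\in N$ and $x\in M$,
$$\Big|\sum_{I:\ i_s=i}\tau\langle kx\,\Omega_I|c_I\rangle\Big|\le2m^mr^{-1/2}\|k\|_1\|x\|.\tag6$$
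If $c$ is $N$-central, then $\langle c|c\rangle$ is a scalar and $\langle k\xi|c\rangle=\langle\xi|c\rangle k^*$. Hence
$$|\tau\langle k\xi|c\rangle|\le\|k\|_1\,\|\langle\xi|\xi\rangle\|^{1/2}\,\|c\|_2.$$
Since $E(\beta_i\beta_j^*)=\delta_{ij}$, the vectors $\Omega_I$ are orthonormal for $\langle\cdot|\cdot\rangle$. For the same reason, the tensors $\beta_{j_1}\otimes\cdots\otimes\beta_{j_m}$ are orthonormal for $\tau\langle\cdot|\cdot\rangle$.

The permutations of $\{1,\dots,r\}$ have at most $m^m$ orbits on the set of multi-indices. Let $\mathcal O$ be an orbit and $\bar c$ the mean of the $c_I$ over $\mathcal O$. Then $\|\bar c\|_2\le|\mathcal O|^{-1/2}$. The vector
$$\xi=\sum_{I\in\mathcal O,\ i_s=i}\Omega_I$$
satisfies $\langle\xi|\xi\rangle=|\mathcal O|/r$. So, with $\bar c$ in place of $c_I$, the orbit contributes at most $r^{-1/2}\|k\|_1\|x\|$ to (6). Near symmetry gives $\|c_I-\bar c\|_2\le r^{-T}$, so all these replacements together cost at most $r^{m-1-T}\|k\|_1\|x\|$. This proves (6).

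We have $R(p_i)W=W_i$. Also $B=\sum_iy_i\zeta p_i$, where $\|\zeta p_i\|\le3$, and $\zeta p_i\beta_j^*=0$ for $j\ne i$. Thus (5) gives
$$\operatorname{tr}(W^m\hat h)=\lambda\sum_i\sum_{I:\ i_m=i}\tau\langle h_i\Omega_I|c_I\rangle,$$
$$\operatorname{tr}(W^mL(B^*))=\lambda\sum_i\sum_{I:\ i_1=i}\tau\langle y_i\zeta p_i\Omega_I|c_I\rangle.$$
By (6) and $\lambda r\le1$, their absolute values are at most $2m^mr^{-1/2}\|h\|_1$ and $6m^mr^{-1/2}\tau(y)$. Sum over $m$ and add the complex conjugate terms. This gives (3). It also gives (4), once we write $\operatorname{Re}B=B^*+\frac12(B-B^*)$. $\square$

Let $\nu_i$ denote the spectral distribution of $G_i$. For a $C^2$ function $\phi$, put
$$\phi'[s,s']=\frac{\phi'(s)-\phi'(s')}{s-s'},$$
with value $\phi''(s)$ on the diagonal.

**Lemma 1.3.** *Let $\phi$ be a convex, non-decreasing $C^2$ function on $[0,\infty)$. Let $F\ge0$ be continuous, with $\phi'[s,s']\le F(s,s')+F(s',s)$. Let $\mu\ge0$, and suppose that a nearly symmetric configuration $\mathbf x$ minimizes*
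$$\tau(\phi(G))+\mu\|\mathbf x-\mathbf x_0\|^2$$
*among the configurations with the same partition $f$ as a given configuration $\mathbf x_0$. Put*
$$y=\phi'(G),\qquad \Lambda=\frac1r\sum_i\iint(s+s')F(s,s')\,d\nu_i(s)\,d\nu_i(s').$$

(a) *If $\mu=0$, then $\tau(yG)\le\frac{30}T(\tau(y)+\Lambda)$.*

(b) *Suppose that $F(s,s')\le g(s)$ with $g$ continuous, and that $\phi'$ and $g$ vanish on $[0,\ell]$. Put $\sigma=\tau(1_{(\ell,\infty)}(G))$. Then*
$$\tau(yG)\le\frac{30}T\big(\tau(y)+\Lambda\big)+K\sigma\big(\mu+\tau(y)+\tau(g(G))\big).$$

*Proof.* Normalize so that $u=1$, and write $\mathbf x_0=(p,u_0,\eta_0)$. Put
$$B=y\cdot\zeta,\qquad h=\operatorname{Re}\big((\eta|\zeta)y\big).$$
Since $(\zeta|\eta)(\eta|\zeta)\le G$, we have
$$\|h\|_1\le\tau(yG^{1/2}),\qquad \tau(h)-\tau(\operatorname{Re}B)=-\tau(\zeta B^*)=-\tau(yG).\tag7$$

*First variation.* Varying $u$ alone shows that $B-\mu u_0$ is self-adjoint. In case (a) this means $B=B^*$. In case (b), the left support of $B$ has trace at most $r\sigma$, and $\|B-B^*\|\le2\mu$. Hence
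$$\|B-B^*\|_1\le4r\mu\sigma.\tag8$$

*Second variation.* Let $X=X^*\in M$ and $Z=X-DX$. Then $(Z|\eta)=\frac12\big((X|\eta)+(\eta|X)\big)$ is self-adjoint. Therefore
$$u_t=e^{itX},\qquad \eta_t=\big(1+t^2(Z|Z)\big)^{-1/2}\cdot(\eta+itZ)$$
is a path of configurations. Along it,
$$\zeta_t=\zeta+it\,DX+\frac{t^2}2\big((Z|Z)\cdot\eta-X^2\big)+O(t^3).$$
The derivative of $G_t$ at $0$ is $\dot G=i(DX|\zeta)-i(\zeta|DX)$. The usual formula for the second derivative of a trace function shows that the coefficient of $t^2$ in $\tau(\phi(G_t))$ is
$$\langle\hat yDX,DX\rangle+\langle\hat hZ,Z\rangle-\tau(X^2\operatorname{Re}B)+\frac1{2r}\sum_i\big\langle\phi'[L(G_i),R(G_i)]\dot G_i,\dot G_i\big\rangle,\tag9$$
where $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2M$.

Put
$$S_i=\sqrt r\,eR(p_i\zeta^*)D,\qquad S_i'=JS_iJ,\qquad F_i=F(L(G_i),R(G_i)).$$
Up to a scalar of modulus one, $\dot G_i$ equals $\sqrt r\,(S_i-S_i')X$. Since $\dot G_i$ is self-adjoint, the last term of (9) is at most $\frac1r\sum_i\langle F_i\dot G_i,\dot G_i\rangle$. Thus (9) is at most $\langle HX,X\rangle$, where
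$$H=D^*\hat yD+(1-D)^*\hat h(1-D)-L(\operatorname{Re}B)+2\sum_i\big(S_i^*F_iS_i+S_i'^*F_iS_i'\big)\in\mathcal U.$$

The coefficient of $t^2$ in $\|\mathbf x_t-\mathbf x_0\|^2$ is
$$\operatorname{Re}\tau(u_0^*X^2)+\operatorname{Re}\tau\big((Z|Z)(\eta|\eta_0)\big)\le5\|X\|_2^2.$$
By minimality, $\langle HX,X\rangle+5\mu\|X\|_2^2\ge0$ for all self-adjoint $X$. Splitting an arbitrary vector into real and imaginary parts, we obtain the operator inequality
$$H+JHJ+10\mu\ge0.\tag{10}$$

*Averaging.* We estimate $\operatorname{tr}(HC)$ term by term, using Lemma 1.2.

The first term of $H$ contributes at most $\tau(y)/T$.

For the second term, the Cauchy–Schwarz inequality and (3) give
$$|\operatorname{tr}(\hat hDC)|^2\le\operatorname{tr}(|\hat h|DCD^*)\operatorname{tr}(|\hat h|C)\le\frac2T\|h\|_1^2.$$
So the second term contributes at most $\tau(h)+5T^{-1/2}\|h\|_1$.

The third term is estimated by (4).

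For the last term, $S_iCS_i^*\le T^{-1}R(G_i)e$ and $S_i'CS_i'^*\le T^{-1}L(G_i)e$. By (1), $\operatorname{tr}(eL(a)R(b))=\lambda\tau(a)\tau(b)$ for $a,b\in N$. Hence this term contributes at most $2\Lambda/T$.

Now use (7) and the inequality $5(s/T)^{1/2}\le s/2+25/(2T)$. We obtain
$$\operatorname{tr}(HC)\le-\frac12\tau(yG)+\frac{15}T\big(\tau(y)+\Lambda\big)+T\|B-B^*\|_1.\tag{11}$$
If $\mu=0$, then (10) and $JCJ=C$ give $\operatorname{tr}(HC)\ge0$. This proves (a).

*Localization.* In case (b), each of the operators $\hat y$, $\hat h$, $L(\operatorname{Re}B)$ and $F_i$ is supported under $L(s)$ for a projection $s\in M$ of trace at most $2r\sigma$. By (W2), there is a projection $q\in M$ with
$$\tau(q)\le K\sigma,\qquad H=L(q)HL(q).$$
Pair (10) with the positive operator $L(q)CL(q)$. This gives
$$0\le\operatorname{tr}(HC)+\operatorname{tr}\big(HR(q)CR(q)\big)+10\mu T\tau(q).$$

Let $H_+$ be obtained from $H$ by replacing $\hat h$, $-L(\operatorname{Re}B)$ and $F_i$ with $|\hat h|$, $L(|\operatorname{Re}B|)$ and $L(g(G_i))$, respectively. Then $H_+\ge0$ and $H_+\ge H$. We also have $\|h\|_1+\|B\|_1\le K\tau(y)$. By (W1),
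$$\operatorname{tr}\big(HR(q)CR(q)\big)\le T\operatorname{tr}(H_+R(q))\le K\sigma\big(\tau(y)+\tau(g(G))\big).$$
Together with (8) and (11), this proves (b). $\square$

From now on put $c=1200/T$, so that $c\le1$.

**Lemma 1.4.** *For every $\delta>0$ there is a symmetric configuration in $M$ with $\|(G-c)_+\|_2\le\delta$.*

*Proof.* Starting with $N^{(0)}\subset M^{(0)}$ equal to $N\subset M$, write successively
$$\big(N^{(n)}\subset M^{(n)}\big)=M_{r!}(\mathbb C)\otimes\big(N^{(n+1)}\subset M^{(n+1)}\big).$$
A configuration $(f,u,\eta)$ in $M^{(n+1)}$ gives a symmetric one in $M^{(n)}$, with partition $\bigoplus_\pi f_{\pi(i)}$ and elements $1\otimes u$ and $1\otimes\eta$. The distribution of $G$ in $\mathcal A$ is unchanged.

Fix $k\ge1$. For $b>0$, put $\phi_b(s)=\sum_{m=0}^k(s/b)^m$. Let $\gamma_n(b)$ be the infimum of $\tau(\phi_b(G))$ over the configurations in $M^{(n)}$. By the preceding paragraph, $\gamma_n(b)$ is non-decreasing in $n$. Call its limit $\gamma(b)$. Since $\|G\|\le4r$, the function $\gamma$ is continuous and tends to $1$ as $b\to\infty$.

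We claim that $\gamma(b)\notin[2,3]$ for $b\ge600/T$. Choose configurations in $M^{(n+1)}$ with value at most $\gamma_{n+1}(b)+1/n$, and symmetrize them. In $\prod_\omega M^{(n)}$ they define a symmetric configuration that minimizes $\tau(\phi_b(G))$, with value $\gamma(b)$. By symmetry, all the $\nu_i$ coincide. Put
$$a_m=\tau((G/b)^m),\qquad S=\sum_{m=0}^ka_m=\gamma(b),\qquad S'=\sum_{m=0}^kma_m.$$

Apply Lemma 1.3(a) with $F=\frac12\phi_b'[\cdot,\cdot]$. We have $\tau(yG)=S'$, $b\,\tau(y)\le S'+S$, and
$$b\Lambda=\sum_{m=2}^km\sum_{j+l=m-2}a_{j+1}a_l\le2SS'+S^2.$$
Consequently
$$S'\le\frac{30}{Tb}\big(S'+S+2SS'+S^2\big).$$
If $S\le3$ and $b\ge600/T$, this gives $20S'\le7S'+12$. Then $S\le1+S'<2$, which proves the claim.

By continuity, $\gamma(c/2)<2$. Hence $\gamma_1(c/2)<2$, and there is a symmetric configuration in $M$ with $\tau((2G/c)^k)<2$. For this configuration, $\tau(1_{(c,\infty)}(G))\le2^{1-k}$. Since $k$ is arbitrary and $\|G\|\le4r$, the lemma follows. $\square$

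**Lemma 1.5.** *There is a configuration in $M$ with $\|G\|\le2c$.*

*Proof.* Put
$$\kappa_k=\frac c{4(k+1)^2},\qquad \ell_0=c,\qquad \ell_{k+1}=\ell_k+2\kappa_k,\qquad \delta_k=\delta^{2^k}.$$
Then $\ell_k<2c$ for all $k$. For small enough $\delta$ we construct configurations $\mathbf x_k$ in $M$, all with the same partition $f$, such that
$$\|(G(\mathbf x_k)-\ell_k)_+\|_2\le\delta_k,\qquad \|\mathbf x_{k+1}-\mathbf x_k\|\le\delta_k^{1/2}.\tag{12}$$
Their limit proves the lemma.

The constants $K$ below refer to the fixed inclusion $N^\omega\subset M^\omega$. Each smallness requirement on $\delta$ will hold for all $k$ at once, because $\log(1/\delta_k)$ grows exponentially and $1/\kappa_k$ polynomially.

Take the symmetric configuration $\mathbf x_0$ from Lemma 1.4. Suppose that $\mathbf x_0,\dots,\mathbf x_k$ have been chosen. Write
$$\kappa=\kappa_k,\qquad \ell=\ell_k+\kappa,\qquad \psi(s)=(s-\ell)_+,\qquad m=\lceil5\log_2(1/\delta_k)\rceil.$$
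Put $\theta=\kappa^3/(4K_0)$, where $K_0$ is the constant in (15) below, which does not depend on $\theta$, $k$ or $\delta$. Consider
$$\Psi(\mathbf x)=\|\psi(G)\|_m+\theta\log\Big(1+\frac{\|\mathbf x-\mathbf x_k\|^2}{\delta_k^2}\Big).$$
A minimizing sequence in $M$ defines a minimizer $\mathbf x$ in $M^\omega$. Put $\rho^2=\delta_k^2+\|\mathbf x-\mathbf x_k\|^2$. Since $\Psi(\mathbf x)\le\Psi(\mathbf x_k)\le4r$, for small $\delta$ we have
$$\rho\le\delta_ke^{2r/\theta}\le\delta_k^{2/3}.\tag{13}$$

Thus $\|\mathbf x-\mathbf x_j\|\le2\delta_j^{1/2}$ for all $j\le k$. In particular, $\mathbf x$ is nearly symmetric. Taking positive parts is contractive for $\|\cdot\|_2$, so (12) and Chebyshev's inequality give, for every $i$,
$$\nu_i\big((\ell_j+\tfrac12\kappa_j,\infty)\big)\le\frac{K\delta_j}{\kappa_j^2}\quad(j<k),\qquad \nu_i\big((\ell_k+\tfrac12\kappa,\infty)\big)\le\frac{K\rho^2}{\kappa^2}.\tag{14}$$

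We show that $a=\|\psi(G)\|_m$ is at most $\kappa/2$. Suppose that $a>\kappa/2$. The $m$-th root and the logarithm are concave, so $\mathbf x$ also minimizes $\tau(\phi(G))+\mu\|\mathbf x-\mathbf x_k\|^2$, where
$$\phi=\frac{\psi^m}{m\,a^{m-1}},\qquad \mu=\frac\theta{\rho^2}.$$

Put $g=\phi''$. Define $F(s,s')=0$ for $s\le\ell$, and
$$F(s,s')=\min\Big\{g(s),\ \frac{\phi'(s)}{(s-s')_+}\Big\}\qquad\text{for } s>\ell.$$
This function is continuous. Since $g$ is non-decreasing, $\phi'[s,s']\le F(s,s')$ when $s\ge s'$. So Lemma 1.3(b) applies. With $y=\phi'(G)$, Hölder's inequality and (14) give
$$\tau(y)\le1,\qquad \tau(g(G))\le\frac ma\le\frac{2m}\kappa,\qquad \sigma\le\frac{K\rho^2}{\kappa^2}.$$
We also have $\tau(yG)=a+\ell\,\tau(y)$.

To estimate $\Lambda$, we may assume $s>\ell\ge5c/4$. We split the range of $s'$ into three parts.

- If $s'\le\ell_0+\frac12\kappa_0=9c/8$, then $(s+s')F(s,s')\le19\,\phi'(s)$.
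- If $\ell_j+\frac12\kappa_j<s'\le\ell_{j+1}+\frac12\kappa_{j+1}$ with $j<k$, then $(s+s')F(s,s')\le K\phi'(s)/\kappa_{j+1}$. By (14), these intervals together contribute at most $\tau(y)\sum_jK\delta_j/(\kappa_j^2\kappa_{j+1})$. This is at most $\tau(y)$ for small $\delta$.
- If $s'>\ell_k+\frac12\kappa$, we use $F(s,s')\le g(s)$ and the last estimate in (14).

It follows that $\Lambda\le20\,\tau(y)+K\rho^2\kappa^{-2}\tau(g(G))$. Lemma 1.3(b) now yields
$$a+\ell\,\tau(y)\le\frac{630}T\tau(y)+\frac{K_0}{\kappa^2}\Big(\theta+\frac{m\rho^2}\kappa\Big).\tag{15}$$
Since $\ell\ge1200/T$, we get $a\le\kappa/4+K_0m\rho^2/\kappa^3$. By (13), the right side is at most $\kappa/2$ for small $\delta$. This is a contradiction.

Thus $a\le\kappa/2$, and so $\tau(1_{(\ell_{k+1},\infty)}(G))\le2^{-m}$. For small $\delta$ this gives
$$\|(G-\ell_{k+1})_+\|_2\le4r\,2^{-m/2}<\delta_{k+1}.$$
By (13), also $\|\mathbf x-\mathbf x_k\|<\delta_k^{1/2}$. Both inequalities are strict, so a suitable term of the minimizing sequence can be taken as $\mathbf x_{k+1}$. $\square$

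*Proof of the Theorem.* Every partition into $n\le d$ projections satisfies $\|nE(p_i)-1\|\le d$. By enlarging $C_0$, we may therefore assume that $d$ exceeds any given absolute constant.

Put $r=n\lfloor d/n\rfloor$, so that $d/2\le r\le d$. Lemma 1.5 and (2) give a partition into $r$ projections of equal trace with
$$\|rE(p_i)-1\|\le2\sqrt{2c}+2c=O(T^{-1/2}).$$
By its definition, $T$ is at least an absolute constant times $\log d/\log\log d$. Adding the projections in groups of $r/n$ gives the required partition. $\square$

## 2. Further remarks

In Corollaries 2.1 and 2.2 and Remark 2.3, $N\subset M$ is extremal and its index $d$ is large enough that $\delta_d\le1/2$.

**Corollary 2.1.** *Let $n=\lfloor d\rfloor$. There is a unitary $v\in M$ with $v^n=1$ such that*
$$\Big\|\big(E(v^{-j}v^k)\big)_{j,k=0}^{n-1}-1\Big\|_{M_n(N)}\le\delta_d.$$
*If $d$ is an integer, then $1,v,\dots,v^{n-1}$ is a free basis of $M$ both as a right and as a left $N$-module.*

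*Proof.* Take $p_1,\dots,p_n$ from the Theorem, and put $a_l=nE(p_l)$ and $v=\sum_le^{2\pi il/n}p_l$. The Fourier matrix conjugates the Gram matrix to $\operatorname{diag}(a_1,\dots,a_n)$, which gives the estimate.

The elements $m_l=\sqrt n\,p_la_l^{-1/2}$ are orthonormal over $N$. If $n=d$, they form an orthonormal basis. The powers of $v$ are obtained from them by an invertible matrix over $N$, so they form a free right basis. Taking adjoints gives the statement on the left. $\square$

Recall from [P22] that a Jones projection is a projection $e_0\in M$ with $E(e_0)=\lambda$. In the extremal case, $E_{N'\cap M}(e_0)=\lambda$. So $\mathrm d(N\subset M;\varepsilon)$ is the least size of a partition of $1$ by projections $p_i\in N$ with
$$\Big\|\sum_ip_ie_0p_i-\lambda\Big\|\le\varepsilon(1-\lambda).$$
The Dixmier number $\mathrm D(N\subset M;e_0,\varepsilon)$ is defined in the same way, using averages $\frac1n\sum_iu_ie_0u_i^*$ with unitaries $u_i\in N$. It is at most $\mathrm d(N\subset M;\varepsilon)$.

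**Corollary 2.2.** (a) *If $\frac1{d-1}\le\varepsilon\le1$, then*
$$\frac1{\lambda+\varepsilon(1-\lambda)}\le\mathrm D(N\subset M;e_0,\varepsilon)\le\mathrm d(N\subset M;\varepsilon)\le\Big\lceil\frac{1+\delta_d}{\lambda+\varepsilon(1-\lambda)}\Big\rceil.$$

(b) *If $d$ is an integer and $\frac{\delta_d}{d-1}\le\varepsilon<\frac1{d-1}$, then*
$$\mathrm D(N\subset M;e_0,\varepsilon)=\mathrm d(N\subset M;\varepsilon)=[M:N].$$

*Proof.* The downward basic construction $Q=\{e_0\}'\cap N\subset N$ is extremal of index $d$. Apply the Theorem to it, to get $p_1,\dots,p_n\in N$. We have $e_0p_ie_0=E_Q(p_i)e_0$. Hence the support of $p_ie_0p_i$ has trace $\lambda$, and its non-zero spectrum lies in $[(1-\delta_d)/n,(1+\delta_d)/n]$.

For (a), put $\alpha=\lambda+\varepsilon(1-\lambda)$, so that $\alpha\ge2\lambda$. Take $n=\lceil(1+\delta_d)/\alpha\rceil$, which is at most $d$. Then $0\le\sum_ip_ie_0p_i\le\alpha$, and this gives the upper bound. The lower bound holds because an average of $n$ conjugates of $e_0$ has norm at least $1/n$.

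For (b), take $n=d$. The support of $p_ie_0p_i$ is then $p_i$, so
$$\Big\|\sum_ip_ie_0p_i-\lambda\Big\|\le\delta_d\lambda\le\varepsilon(1-\lambda).$$
An average of fewer than $d$ conjugates of $e_0$ has a kernel. Its distance to $\lambda$ is therefore at least $\lambda$, which exceeds $\varepsilon(1-\lambda)$. $\square$

At large integer index, the paving size of the Jones projection thus jumps from about $d/2$ to exactly $d$ as $\varepsilon$ decreases through $1/(d-1)$. It depends only on the index, asymptotically in the range (a) and exactly in the range (b). For this invariant and these ranges, that answers the question on dependence raised in [P22].

**Remark 2.3.** At integer index, a single partition paves the whole commutant of $N$. In any representation of $M$, the canonical expectation $N'\to M'$ is $x\mapsto\lambda\sum_lm_lxm_l^*$. With the basis from Corollary 2.1, it equals $x\mapsto\sum_lp_la_l^{-1}xp_l$. It therefore differs from $x\mapsto\sum_lp_lxp_l$ by at most $2\delta_d$ in completely bounded norm.

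**Remark 2.4.** Extremality cannot be dropped from the Theorem. Consider Jones' locally trivial subfactor of index $t^{-1}+(1-t)^{-1}$. It has a projection $f\in N'\cap M$ of trace $t$ with $(1-f)M(1-f)=N(1-f)$. Every projection $p\in M$ with $\tau(p)>t$ has non-zero intersection with $1-f$, so $\|E(p)\|\ge1-t$. As $t\to0$ the index tends to infinity, and the conclusion of the Theorem fails already for $n=2$.

**Remark 2.5.** The restriction on $T$ comes only from (6), where the number of orbits limits the degree of the Fejér kernel. To make the error tend to $0$ for a fixed subfactor by this method, one would need a substitute for (3) and (4) that is uniform in $T$. To obtain an exact unitary basis, one would also have to show that the resulting configurations converge. We have not done either.

## References

[BB26] K. C. Bakshi, B. V. R. Bhat: *Two-sided Pimsner–Popa bases, extremality and index*, arXiv:2612.48213.

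[BG21] K. C. Bakshi, V. P. Gupta: *A few remarks on Pimsner–Popa bases and regular subfactors of depth 2*, arXiv:2102.01462.

[BN17] T. Banica, I. Nechita: *Almost Hadamard matrices with complex entries*, arXiv:1702.02220.

[BS98] P. Biane, R. Speicher: *Stochastic calculus with respect to free Brownian motion and analysis on Wigner space*, Probab. Theory Related Fields **112** (1998), 373–409.

[C26] J. Cáceres: *The relative dimension set of an extremal subfactor of finite index*, arXiv:2611.02336.

[CKP22] J. Crann, D. W. Kribs, R. Pereira: *Orthogonal unitary bases and a subfactor conjecture*, arXiv:2211.11732.

[J82] V. F. R. Jones: *Index for subfactors*, Invent. Math. **72** (1983), 1–25.

[LS73] H. B. Lawson, J. Simons: *On stable currents and their application to global problems in real and complex geometry*, Ann. of Math. **98** (1973), 427–450.

[PP83] M. Pimsner, S. Popa: *Entropy and index for subfactors*, Ann. Sci. École Norm. Sup. **19** (1986), 57–106.

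[P96] S. Popa: *Some properties of the symmetric enveloping algebra of a subfactor, with applications to amenability and property T*, Doc. Math. **4** (1999), 665–744.

[P97] S. Popa: *The relative Dixmier property for inclusions of von Neumann algebras of finite index*, Ann. Sci. École Norm. Sup. **32** (1999), 743–767.

[P18] S. Popa: *Asymptotic orthogonalization of subalgebras in II$_1$ factors*, Publ. Res. Inst. Math. Sci. **55** (2019), 795–809.

[P22] S. Popa: *On the paving size of a subfactor*, arXiv preprint, October 2022.
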